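# Efficient Information Borrowing from Many Secondary Datasets When Some Working Models Are Wrong

Claude

*Autonomous unpublished manuscript*

**Summary.** Secondary outcomes can sharpen the analysis of a primary endpoint. The MinBo estimators of Chen, Wang and Chen (2023) borrow from a fixed number $K$ of secondary datasets, require every over-identified working equation to have a population root, and are generally inefficient. We propose a scheme that addresses all three limitations, and we determine how far any method can go. The scheme attains the efficient variance whenever $K$ times the squared norm of the optimal borrowing coefficient is $o(n)$. This range is sharp for every $K\ge2$. A clipped version remains valid when $s$ unidentified working models have no root at all. For well-conditioned problems with $K=o(n)$, we find the exact efficiency bound for every $s$ and show that clipping attains it. With independent, equally informative datasets, the whole gain survives if $s=o(\sqrt K)$, and none survives if $s\ge c\sqrt K$.

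## 1. Introduction

Biomedical studies record many outcomes besides the primary endpoint. Since these come from the same subjects, the residuals of a model for a secondary outcome can reveal part of the sampling error of the main analysis. Chen, Wang and Chen (2023), hereafter CWC, exploit this through empirical likelihood weights, computed separately for each secondary dataset and then averaged or multiplied. Their main result, Theorem 3, gives the asymptotic variance of the resulting omnibus estimator.

Three questions remain. First, no choice of the omnibus weights is efficient in general. Second, biomarker panels supply many secondary outcomes, whereas the theory takes $K$ as fixed. Third, each working equation must have mean zero at some parameter value. For an over-identified equation this is a substantive assumption, and it becomes less credible as $K$ grows.

In the literature, efficiency for fixed $K$ is classical: one stacks all the equations (Chamberlain, 1987; Qin and Lawless, 1994). CWC note this possibility but report convergence failures. The closest subsequent work is Deng et al. (2025), who create over-identification by penalization and combine datasets through principal components, optimally within certain classes of estimators. They retain the mean-zero assumption. Results for a growing number $m$ of constraints include Hjort, McKeague and Van Keilegom (2009), whose canonical condition is $m^3=o(n)$, and Portier and Segers (2019), who treat $m=o(\sqrt n)$ control variates with known means. Belloni et al. (2018) allow larger $m$ under sparsity. Invalid equations can be removed by testing (Andrews, 1999), but the guarantee is pointwise. In fixed dimension, Armstrong and Kolesár (2021) show that equations with unrestricted misspecification offer little to uniformly valid inference.

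Ideally, one estimator would be efficient for every $K$ and valid without the mean-zero assumption. We show that this is impossible, and we locate both boundaries. Theorems 1 and 2 give the exact range in which the efficient variance is attainable. Theorems 3 and 4 give the exact price of protection against $s$ wrong models in well-conditioned problems. In contrast to the fixed-dimensional case, this price can be zero.

The estimator is built from known devices: control variates, cross-fitting (Wager et al., 2016; Chernozhukov et al., 2018) and bounded scores (Huber, 1964). The proofs use the small-ball idea of Mendelson (2015) and the median-unbiasedness criterion of Pfanzagl (1970). Constraining coefficients in a norm dual to the misspecification follows Armstrong and Kolesár (2021). A transition at $\sqrt K$ is familiar from sparse Gaussian functionals (Collier, Comminges and Tsybakov, 2017), and Xie and Huang (2025) use loading-dependent sparse priors in that setting.

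Section 2 presents the schemes and the theorems. Section 3 evaluates them in closed-form examples, and Section 4 concludes. Conditions and proofs are in the Supporting Information.

## 2. The proposed framework

### 2.1 Basic setup and existing methods

Let $O_1,\dots,O_n$ be independent with law $P$, where $O_i$ contains the main and secondary data of subject $i$. The law $P$, the number $K$ and the estimating functions may depend on $n$. Our limit statements are therefore uniform over problems satisfying the stated conditions.

The target $\beta_0\in\mathbb R^p$ solves the $p$ equations $Eg(O;\beta)=0$. Let $\Gamma=E\,\partial g(\beta_0)/\partial\beta^T$. The main-data estimator $\tilde\beta$, which minimizes $\|\sum_i g(O_i;\beta)\|$, has influence function $\varphi=-\Gamma^{-1}g(\beta_0)$.

Dataset $k$ supplies a working function $h_k(O;\theta_k)$, into which we absorb the indicator of being observed. Model $k$ is *valid* if $Eh_k(\theta_k^*)=0$ for some $\theta_k^*$. For a valid model, define
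$$
G_k=E\,\partial h_k(\theta_k^*)/\partial\theta_k^T,\qquad \Pi_k=I-G_kG_k^+,\qquad u_k=\Pi_kh_k(\theta_k^*),
$$
where $+$ denotes the Moore–Penrose inverse. If $h_k$ has no parameter, then $\Pi_k=I$. Stack the $u_k$ into $u$, and put $\Omega=E(uu^T)$.

Let $B$, with rows $B_j^T$, be a matrix such that $Bu$ is the least squares projection of $\varphi$ on $u$. Write $V^*=\operatorname{Var}(\varphi-Bu)$. Every matrix $A$ satisfies
$$
\operatorname{Var}(\varphi-Au)=V^*+(A-B)\Omega(A-B)^T. \tag{1}
$$
For fixed $K$ and a nonsingular covariance of $(g,h_1,\dots,h_K)$, the matrix $V^*$ is the semiparametric bound of the stacked equations (Chamberlain, 1987). We call an estimator $T_n$ *efficient* if $V^{*-1/2}\sqrt n(T_n-\beta_0)\to N(0,I)$.

In the notation of CWC, the variance in their Theorem 3 is that of $\varphi+\sum_k\tilde\omega_k\Gamma^{-1}\Lambda_kS_kh_k(\theta_k^*)$. Their matrices satisfy $S_kG_k=0$, so $S_kh_k(\theta_k^*)=S_ku_k$. Every omnibus variance thus has the form (1) and is at least $V^*$.

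### 2.2 Projection scheme

Split the subjects into two halves of size $N=n/2$, discarding one subject if $n$ is odd. Let $\mathbb P_\nu$ denote the average over half $\nu\in\{1,2\}$, and write $h_0=g$, $\theta_0=\beta$. For a budget $L>0$, set
$$
\mathcal B=\{b:K\|b\|^2\le L\}.
$$
Carry out two steps within each half.

1. For each $k=0,\dots,K$ separately, let $\hat\theta_k$ minimize $\|\mathbb P_\nu h_k(\theta)\|$, and let $\hat G_k=\mathbb P_\nu\partial h_k(\hat\theta_k)/\partial\theta_k^T$. Put $\hat\varphi^\nu=-\hat G_0^+g(\hat\theta_0)$ and, for $k\ge1$, $\hat u_k^\nu=(I-\hat G_k\hat G_k^+)h_k(\hat\theta_k)$.
2. For each $j=1,\dots,p$, let $\hat b_j^\nu$ minimize $\mathbb P_\nu(\hat\varphi_j^\nu-b^T\hat u^\nu)^2$ over $\mathcal B$. Let $\hat B^\nu$ have these vectors as rows.

The coefficients from each half are then applied to the other half:
$$
\hat\beta=\tilde\beta-\frac12\sum_{\nu=1}^2\hat B^{3-\nu}\,\mathbb P_\nu\hat u^\nu,\qquad
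\hat V=\frac12\sum_{\nu=1}^2\mathbb P_\nu(\hat\varphi^\nu-\hat B^{3-\nu}\hat u^\nu)^{\otimes2}, \tag{2}
$$
where $x^{\otimes2}=xx^T$. As in MinBo, the working models are never fitted jointly.

Let $b_j^\circ$ minimize $E(\varphi_j-b^Tu)^2$ over $\mathcal B$. Define $r_j=\varphi_j-b_j^{\circ T}u$, $r=(r_1,\dots,r_p)^T$ and $V=\operatorname{Var}(r)$.

**Theorem 1.** *Suppose that all working models are valid, Conditions 1–3 in Section A hold, and $L=o(n)$. Then, with no restriction on $K$ or on the rank of $\Omega$,*
$$
\sqrt n(\hat\beta-\beta_0)=n^{-1/2}\sum_{i=1}^nr(O_i)+o_p(1),\qquad \hat V-V=o_p(1). \tag{3}
$$
*If the eigenvalues of $V$ stay away from zero, then $\hat V^{-1/2}\sqrt n(\hat\beta-\beta_0)\to N(0,I)$. We always have $V_{jj}\le\operatorname{Var}(\varphi_j)$, and $V=V^*$ whenever $B$ can be chosen with all rows in $\mathcal B$.*

**Remark 1.** For fixed $K$ and $P$, the default $L=\sqrt{nK}$ eventually gives $V=V^*$. By (1), a single estimator then matches or improves on every omnibus estimator, whatever the association among the datasets. In this case the regularity conditions of CWC suffice if $L$ is a sufficiently large constant; see Section B.

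**Remark 2.** If the nonzero eigenvalues of $\Omega$ are bounded below, the minimum-norm $B$ is bounded. The same default then gives $V=V^*$ for every $K=o(n)$, without sparsity. Strongly associated datasets can even number far more than $n$; see Section 3.3.

### 2.3 The range in which efficiency is possible

Let $\mathcal P_n(K,L)$ be the class of problems in which all models are valid, Conditions 1–3 hold with a fixed large constant $C_0$, $V^*\succeq I/C_0$, and some choice of $B$ has $K\|B_j\|^2\le L$ for all $j$.

**Theorem 2.** *(i) For any sequence $K\ge2$, an estimator that is efficient along every sequence in $\mathcal P_n(K,L)$ exists if and only if $L=o(n)$.*

*(ii) Fix $\sigma,\tau>0$. Let $Y=\beta+b^TW+\sigma\xi$, where $(W,\xi)\sim N(0,I_{K+1})$, and take $g=Y-\beta$ and $h_k=W_k$, so that $V^*=\sigma^2$. If $K/n\to\gamma\in(0,\infty)$, then every estimator $T_n$ and every $t>0$ satisfy*
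$$
\limsup_n\ \inf_{|\beta|\le1/2,\ \|b\|\le\tau}\Pr(\sqrt n|T_n-\beta|\le t)\le\Pr\{|N(0,v_\gamma)|\le t\},
$$
*where $v_\gamma>\sigma^2$ is the positive solution of $v=\sigma^2+\tau^2\gamma v/(\gamma v+\tau^2)$.*

**Remark 3.** Part (i) shows that the budget in Theorem 1 cannot be enlarged. Part (ii) shows that $K=o(n)$ in Remark 2 is needed even for independent normal outcomes without nuisance parameters. It is an analogue for the intercept of the ridge bounds of Dicker (2016).

### 2.4 Generalization: the clipping scheme

Now suppose that validity holds only on an unknown set $\mathcal V\subseteq\{1,\dots,K\}$ that omits at most $s$ indices. The other models may be wrong by any amount, including amounts too small to detect, and their fitted parameters need not converge. Set $u_k=0$ for $k\notin\mathcal V$. Then $V^*$ is the variance available to an analyst who knows $\mathcal V$.

We limit the influence of each dataset in two ways. Let $b_k$ denote the block of $b$ belonging to dataset $k$. For a cap $a>0$, use
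$$
\mathcal B=\{b:K\|b\|^2\le L,\ \max_k\|b_k\|\le a\}
$$
in Step 2 and in the definitions of $r$, $V$ and $\hat V$. For a level $M\ge1$, apply $\psi(z)=M\tanh(z/M)$ coordinatewise, and replace the estimator in (2) by
$$
\hat\beta=\tilde\beta-\frac1{2\sqrt N}\sum_{\nu=1}^2\hat B^{3-\nu}\,\psi\big(\sqrt N\,\mathbb P_\nu\hat u^\nu\big). \tag{4}
$$

**Theorem 3.** *Under Conditions 1–3, all conclusions of Theorem 1 hold for (4), provided that*
$$
L/n\to0,\qquad saM\to0,\qquad \|\Omega\|L/(KM^2)\to0. \tag{5}
$$

The cap may cost some efficiency. We next show that every robust estimator pays this cost.

Let all models be valid under $P$, and write $\vartheta=(\beta,\theta_1,\dots,\theta_K)$, with true value $\vartheta^*$. Let $\mathcal Q_n(s)$ consist of the laws $Q$ with the following properties:

- $1/4\le dQ/dP\le4$ and $E(dQ/dP-1)^2\le(K/n)^{1/2}$;
- for some $\vartheta$ with $\|\vartheta-\vartheta^*\|\le n^{-1/2}$, we have $E_Qg(\beta)=0$, and $E_Qh_k(\theta_k)=0$ for all but at most $s$ indices $k$.

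Under the conditions below, the root $\beta=\beta(Q)$ is unique for large $n$. Fix a coordinate $j$. An estimator $T_n$ of $\beta_j$ is called *$s$-robust* if
$$
\sup_{Q\in\mathcal Q_n(s)}\big|Q^n\{T_n\ge\beta_j(Q)\}-1/2\big|\to0 .
$$
This requirement is weak. It asks only for asymptotic median unbiasedness, and only under small departures from $P$. Define
$$
v_n(a)=\min_{\max_k\|b_k\|\le a}E(\varphi_j-b^Tu)^2,\qquad
v^{(s)}=\lim_{\varepsilon\downarrow0}\ \lim_{n\to\infty}v_n(\varepsilon/s), \tag{6}
$$
with $\varepsilon/0=\infty$. We assume that the inner limits exist. By monotonicity and Helly's selection theorem, they always do along a subsequence.

**Theorem 4.** *Suppose that Conditions 1–4 hold and $K=o(n)$. Let $s=s_n\in\{0,\dots,K\}$ be arbitrary.*

*(i) If $T_n$ is $s$-robust and $\sqrt n(T_n-\beta_{0j})\to N(0,\omega)$ under $P$, then $\omega\ge v^{(s)}$.*

*(ii) The bound is attained. For $s=0$, use (2) with $L=\sqrt{nK}$. For $s\ge1$, use (4) with*
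$$
a=\varepsilon_n/s,\qquad M=\varepsilon_n^{-1/2},\qquad L=K\min\{\varepsilon_n^{-1/2},(n/K)^{1/2}\}.
$$
*Then $\hat\beta_j$ is $s$-robust for every $\varepsilon_n\downarrow0$, and its limiting variance is $v^{(s)}$ if $\varepsilon_n$ decreases slowly enough.*

**Remark 4.** The bound holds at every sequence of distributions satisfying the conditions, with no normality of the data or linearity of the estimator assumed. The case $s=0$ confirms that $V^*$ remains the efficiency bound as $K$ grows.

**Remark 5.** Let $B_{jk}$ be the blocks of the minimum-norm $B_j$. By (1) and Condition 4, $v_n(a)-V_{jj}^*$ lies within constant factors of $\sum_k(\|B_{jk}\|-a)_+^2$. Robustness therefore costs nothing exactly when
$$
\sum_k\|B_{jk}\|^2\,1\{s\|B_{jk}\|>\varepsilon\}\to0\quad\text{for every }\varepsilon>0 .
$$
At the other extreme, if $K$ is fixed and $s\ge1$, then $v^{(s)}$ equals the main-data variance. A robust gain thus requires many secondary datasets.

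## 3. Worked examples

We take $g=Y-\beta$ and normal secondary outcomes $h_k=u_k$ of unit variance. Throughout, $\xi$ is an independent standard normal variable. All values follow from the formulas above.

### 3.1 Two associated datasets

Let $u_1$ and $u_2$ have correlation $\rho$, and let $\varphi=\sigma\xi+\tau(u_1-\rho u_2)/\sqrt{1-\rho^2}$. Because $u_2$ is uncorrelated with $\varphi$, MinBo makes no first-order use of it. Its variance is
$$
\sigma^2+\tau^2-(2\tilde\omega_1-\tilde\omega_1^2)\tau^2(1-\rho^2)\ \ge\ \sigma^2+\tau^2\rho^2 .
$$
The projection scheme has variance $\sigma^2$, so the ratio is unbounded. For $\sigma=\tau$ and $\rho=0.8$, the efficiency relative to the main-data estimator is $2$, against at most $1.22$ for any omnibus weights.

### 3.2 Many independent datasets

Let the $u_k$ be independent, with $K=o(n)$ and $\varphi=\sigma\xi+\tau K^{-1/2}\sum_ku_k$. Then $v_n(a)=\sigma^2+(\tau-a\sqrt K)_+^2$, and
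$$
v^{(s)}=\begin{cases}\sigma^2,& s/\sqrt K\to0,\\ \sigma^2+\tau^2,& s/\sqrt K\to c\in(0,\infty].\end{cases}
$$
In the first regime, $\varepsilon_n=(s/\sqrt K)^{1/2}$ attains the bound for $s\ge1$. In the second, no asymptotically normal $s$-robust estimator improves on the main data alone.

### 3.3 Many datasets with a common factor

Let $u_k=\sqrt\rho\,F+\sqrt{1-\rho}\,e_k$ and $\varphi=\sigma\xi+\tau F$, where $F,e_1,\dots,e_K$ are independent standard normal variables and $\rho>0$ is fixed. Suppose that $s$ of the models are replaced by wrong ones, with $1\le s=o(K)$.

Each remaining dataset has optimal coefficient $\tau\sqrt\rho/\{1-\rho+(K-s)\rho\}$. Since $\|\Omega\|\le K$, Theorem 3 applies with $L=2\tau^2/\rho$, $a=2\tau/(\sqrt\rho K)$ and $M=\sqrt{K/s}$. It gives $V=V^*\to\sigma^2$, however fast $K$ grows relative to $n$.

## 4. Conclusion

Separate fits of the working models, combined by a cross-fitted regression, recover the efficient variance throughout the sharp range $K\|B_j\|^2=o(n)$. Capping and clipping remove the requirement that every working model be valid. In well-conditioned problems with $K=o(n)$, formula (6) is the exact cost of this protection.

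The results are first-order asymptotic statements for the model defined by the given estimating equations, and we have not studied finite-sample performance. The analyst must supply an upper bound $s$. Validity does not depend on how fast $\varepsilon_n$ decreases, but exact attainment of (6) does, at a rate that depends on the distribution. Theorem 3 covers ill-conditioned problems, for which the exact robust bound remains open.

# Supporting Information

We write $\|\cdot\|$ for Euclidean and operator norms, $|\cdot|_1$ for the $\ell_1$ norm, and $\|\cdot\|_q$ for the $L^q(P)$ norm. Positive constants $c$ and $C$ may change between occurrences but do not depend on $n$, $K$ or $k$. Minimizers are chosen measurably.

## A. Regularity conditions

Fix a constant $C_0$. Recall that $h_0=g$ and $\theta_0^*=\beta_0$. In Theorems 1, 2 and 4, $\mathcal V=\{1,\dots,K\}$ under $P$.

**Condition 1.** For $k=0,\dots,K$, the dimensions of $h_k$ and $\theta_k$ are at most $C_0$. The parameter set $\Theta_k$ is convex and compact, with diameter at most $C_0$. The function $h_k$ is twice continuously differentiable in $\theta_k$. On $\Theta_k$, it and its first two derivatives are bounded in norm by $H_k(O)$, where $\|H_k\|_4\le C_0$.

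**Condition 2.** For $k\in\{0\}\cup\mathcal V$, the set $\Theta_k$ contains the ball of radius $1/C_0$ about the root $\theta_k^*$, and $\|Eh_k(\theta)\|\ge\|\theta-\theta_k^*\|/C_0$ on $\Theta_k$.

**Condition 3.** $\|b^Tu\|_4\le C_0\|b^Tu\|_2$ for all $b$.

**Condition 4** (for Theorem 4 only). Let $z(\vartheta)$ stack $h_0(\theta_0),\dots,h_K(\theta_K)$. For all $\alpha$, the vector $z=z(\vartheta^*)$ satisfies
$$
\|\alpha\|/C_0\le\|\alpha^Tz\|_2\le\|\alpha^Tz\|_4\le C_0\|\alpha\|. \tag{A.1}
$$

Condition 2 bounds the singular values of $G_k$ below by $1/C_0$. Condition 3 permits singular $\Omega$. It holds for normal vectors in any dimension, and for fixed $K$ and $P$ it follows from Condition 1. By Hölder's inequality $\|w\|_2\le\|w\|_1^{1/3}\|w\|_4^{2/3}$, so
$$
\|w\|_4\le C\|w\|_2\quad\Longrightarrow\quad\|w\|_2\le C^2\|w\|_1. \tag{A.2}
$$

## B. Proof for Theorems 1 and 3

Theorem 1 is the case $s=0$, $a=\infty$, $\psi(z)=z$ of the argument below, in which all terms involving $s$ or $M$ are absent. Fix one half of the sample, with average $\mathbb P$ and norm $\|w\|_{\mathbb P}=(\mathbb Pw^2)^{1/2}$. Put $R=(L/K)^{1/2}$.

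**Step 1: the separate fits.** Fix $k\in\{0\}\cup\mathcal V$ and suppress it from the notation. Let
$$
D=\sup_\theta\|(\mathbb P-E)h(\theta)\|+\sup_\theta\|(\mathbb P-E)\partial h(\theta)\|.
$$
Consider any class indexed by a bounded set of bounded dimension, whose envelope and Lipschitz constant are both $H$. The supremum of its centered sample mean has $L^4$ norm at most $C\|H\|_4N^{-1/2}$ (van der Vaart and Wellner, 1996, Theorems 2.7.11, 2.14.2 and 2.14.5). Hence $ED^4\le C/n^2$.

Since $\|\mathbb Ph(\hat\theta)\|\le\|\mathbb Ph(\theta^*)\|\le D$, Condition 2 gives $\|\hat\theta-\theta^*\|\le2C_0D$. It follows that $\|\hat G-G\|\le CD$. The projector $\hat\Pi=I-\hat G\hat G^+$ is Lipschitz in $\hat G$ within distance $1/(2C_0)$ of $G$, and is bounded everywhere. Thus $\|\hat\Pi-\Pi\|\le CD$, and $\|\hat u-u\|\le CHD$ pointwise.

Expand $\mathbb Ph(\theta^*)$ about $\hat\theta$ and use $\hat\Pi\hat G=0$. This gives $\|\mathbb P\hat u-\hat\Pi\,\mathbb Ph(\theta^*)\|\le C(\mathbb PH)D^2$, and so $\|\mathbb P(\hat u-u)\|\le C(1+\mathbb PH)D^2$. By the Cauchy–Schwarz inequality, for $k\in\mathcal V$,
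$$
E\,\mathbb P\|\hat u_k-u_k\|^2\le C/n,\qquad E\|\mathbb P(\hat u_k-u_k)\|\le C/n. \tag{B.1}
$$

For $k=0$, the same bounds give $\|\hat\varphi_j-\varphi_j\|_{\mathbb P}=o_p(1)$. Applied to the full sample, they show that with probability tending to one, $\tilde\beta$ is interior and its sample Jacobian is invertible. Stationarity then makes $\tilde\beta$ an exact root. Taylor expansion yields
$$
\sqrt n(\tilde\beta-\beta_0)=n^{-1/2}\sum_i\varphi(O_i)+o_p(1). \tag{B.2}
$$

**Step 2: the regression.** For $k\notin\mathcal V$ we have $\|\hat u_k\|\le H_k$ and $\|b_k\|\le a$. Together with (B.1), this gives
$$
\eta:=\|\hat\varphi_j-\varphi_j\|_{\mathbb P}+\sup_{b\in\mathcal B}\|b^T(\hat u-u)\|_{\mathbb P}
=o_p(1)+O_p\big(R\sqrt{K/n}+sa\big)=o_p(1).
$$
Let $w=(\hat b_j-b_j^\circ)^Tu$, with $\hat b_j$ fitted on the present half. Its optimality implies $\|r_j-w\|_{\mathbb P}\le\|r_j\|_{\mathbb P}+2\eta$. Squaring, we obtain
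$$
\|w\|_{\mathbb P}^2\le2\,\mathbb P(r_jw)+o_p(1).
$$
Since $\mathcal B$ is convex, $(b-b_j^\circ)^TE(ur_j)\le0$ for all $b\in\mathcal B$. Since $0\in\mathcal B$, we have $\|r_j\|_2\le\|\varphi_j\|_2$ and $\|b_j^{\circ T}u\|_2\le2\|\varphi_j\|_2$. Condition 3 then gives $\|r_j\|_4\le C$, and so $E(r_j^2\|u\|^2)\le CK$. Therefore
$$
\mathbb P(r_jw)\le2R\,\|(\mathbb P-E)(ur_j)\|=O_p(\sqrt{L/n}),
$$
and $\|w\|_{\mathbb P}=o_p(1)$.

Symmetrization and contraction (Boucheron, Lugosi and Massart, 2013, Chapter 11) give
$$
E\sup_{\|b\|\le2R}\big|(\mathbb P-E)|b^Tu|\big|\le CR\,(E\|u\|^2/N)^{1/2}\le C\sqrt{L/n}.
$$
Hence $\|w\|_1\le\mathbb P|w|+o_p(1)=o_p(1)$, where population norms treat $\hat b_j$ as fixed. Condition 3 and (A.2) now yield
$$
\|(\hat b_j-b_j^\circ)^Tu\|_2=o_p(1). \tag{B.3}
$$

**Step 3: the correction.** Condition on the other half, and let $b\in\mathcal B$ be the coefficient fitted there. Note that $|b|_1\le C\sqrt L$. Put $\hat Z=\sqrt N\,\mathbb P\hat u$ and $Z=\sqrt N\,\mathbb Pu$.

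The function $\psi$ is 1-Lipschitz and bounded by $M$. Using (B.1) on $\mathcal V$ and the cap outside $\mathcal V$,
$$
E|b^T\{\psi(\hat Z)-\psi(Z)\}|\le C\sqrt{L/n}+CsaM\to0. \tag{B.4}
$$

Next let $\chi(z)=z-\psi(z)$ and $F=b^T\chi(Z)$. The function $\chi$ is odd, with $|\chi'(z)|\le|z|/M$ and $|\chi''|+|\chi'''|\le C$. Lindeberg's replacement argument shows that $E\chi(Z_l)$ is within $CE|u_l|^3/\sqrt N$ of its value under a centered normal law, which is zero. Here $l$ indexes scalar coordinates. Thus $|EF|\le C\sqrt{L/n}$.

Let $Z^{(i)}=Z-u(O_i)/\sqrt N$ and $F^{(i)}=b^T\chi(Z^{(i)})$. Then
$$
F-F^{(i)}=N^{-1/2}\sum_lb_l\chi'(Z_l^{(i)})u_l(O_i)+e_i,\qquad |e_i|\le\frac CN\sum_l|b_l|u_l(O_i)^2 .
$$
Because $O_i$ is independent of $Z^{(i)}$, the first term has second moment at most
$$
N^{-1}\|\Omega\|\sum_lb_l^2E\chi'(Z_l^{(i)})^2\le C\|\Omega\|R^2/(NM^2).
$$
Also $Ee_i^2\le CL/N^2$. The Efron–Stein inequality, $\operatorname{Var}F\le\sum_iE(F-F^{(i)})^2$, now gives
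$$
EF^2\le C\{\|\Omega\|L/(KM^2)+L/n\}\to0. \tag{B.5}
$$

Finally, $(b-b_j^\circ)^TZ$ has conditional mean zero, and its conditional variance is $o_p(1)$ by (B.3). With (B.4) and (B.5), this proves $b^T\psi(\hat Z)=b_j^{\circ T}Z+o_p(1)$. Averaging over the two halves and using (B.2) gives the expansion in (3).

**Step 4: the variance.** With $b$ still fitted on the other half,
$$
\|\hat\varphi_j-b^T\hat u-r_j\|_{\mathbb P}\le\eta+\|(b-b_j^\circ)^Tu\|_{\mathbb P}=o_p(1),
$$
by (B.3) and the conditional Markov inequality. Since $r$ has bounded fourth moments, $\hat V-V=o_p(1)$, and Lyapunov's theorem gives normality. The assertions about $V$ follow from the definition of $b_j^\circ$. ∎

**The fixed case in Remark 1.** Fix $K$, $P$ and $L$, and assume the conditions of CWC, including the full rank of $\Gamma$ and $G_k$ that their formulas require. Use their $\sqrt n$-consistent estimators for the separate fits. The first two derivatives then have a local envelope $H$ that is merely integrable. Nevertheless,
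$$
(\mathbb PH^2)\|\hat\theta-\theta^*\|^2\le\{n^{-1}\max_iH(O_i)\}(\mathbb PH)\,n\|\hat\theta-\theta^*\|^2=o_p(1).
$$
Since $\hat\Pi\to\Pi$, the expansions in Step 1 give (B.2), $\eta=o_p(1)$ and $\hat Z-Z=o_p(1)$. The set $\mathcal B$ is fixed and bounded, so the laws of large numbers for $ur_j$ and $uu^T$ give (B.3). Steps 3 and 4 then hold with the ordinary limit theorems.

## C. Proof for Theorem 2

**Part (i).** Sufficiency is Theorem 1. For necessity, pass to a subsequence on which $L\ge cn$, and fix $\kappa\ge2$ with $9/\kappa^2\le c$. For independent standard normal $\xi_1,\dots,\xi_4$, let
$$
X=\theta^*+\xi_1,\quad W_1=\xi_2,\quad W_2=\theta^{*2}+\xi_2+\kappa n^{-1/2}\xi_3,\quad Y=\beta_0+\xi_3+\xi_4 .
$$
Take $g=Y-\beta$, $h_1=W_1$ and $h_2=(X-\theta,\,W_2-\theta^2)^T$, with parameter sets $[-1,1]$. Form $K$ datasets by using each working function at least $K/3$ times. Conditions 1–3 hold uniformly for $|\beta_0|,|\theta^*|\le1/2$ and $n\ge\kappa^2$.

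Write $\theta^*=t/\sqrt n$. The span of $u$ is generated by $\xi_2$ and
$$
\sqrt n\{(-2\theta^*,1)u_2-u_1\}=\kappa\xi_3-2t\xi_1 .
$$
The projection of $\varphi=\xi_3+\xi_4$ is this last variable multiplied by $\kappa/(\kappa^2+4t^2)\le1/\kappa$. Spreading the coefficients evenly over the copies gives $K\|B\|^2\le9n/\kappa^2\le L$. Moreover, $V^*=2-\kappa^2/(\kappa^2+4t^2)\ge1$. These problems therefore belong to $\mathcal P_n(K,L)$.

Let $P_0$ have $(\beta_0,\theta^*)=(0,0)$, and let $P_1$ have $(\beta_0,\theta^*)=(\kappa,1)/\sqrt n$. Put $U=\sqrt n(W_2-W_1)/\kappa$. The data are equivalent to $(X,W_1,U,Y-U)$, which is normal with identity covariance. Its mean is zero under $P_0$ and $n^{-1/2}(1,0,1/\kappa,\kappa-1/\kappa)$ under $P_1$. The two samples are thus separated by a Mahalanobis distance $\Delta$ with
$$
\Delta^2=\kappa^2-1+2/\kappa^2<\kappa^2 .
$$

Consider the event $\mathcal E=\{\sqrt nT_n\ge\kappa\}$. Efficiency under $P_1$ forces $P_1^n(\mathcal E)\to1/2$. The Neyman–Pearson lemma then gives $\liminf P_0^n(\mathcal E)\ge\Phi(-\Delta)>\Phi(-\kappa)$. But $V^*=1$ under $P_0$, so efficiency there forces $P_0^n(\mathcal E)\to\Phi(-\kappa)$. This is a contradiction.

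**Part (ii).** Fix $\tau_1\in(0,\tau)$ and $\lambda>0$. Take independent priors $\sqrt n\beta\sim N(0,1/\lambda)$ and $b\sim N(0,\tau_1^2I/K)$. They give the parameter set probability tending to one. Let $\mathbf W$ be the $n\times K$ matrix of secondary outcomes, and let $\Sigma=\sigma^2I+\tau_1^2\mathbf W\mathbf W^T/K$. The posterior of $\sqrt n\beta$ is normal with precision $\lambda+n^{-1}\mathbf 1^T\Sigma^{-1}\mathbf 1$.

The law of $\Sigma$ is orthogonally invariant and $\|\Sigma^{-1}\|\le\sigma^{-2}$. Hence $n^{-1}\mathbf 1^T\Sigma^{-1}\mathbf 1-n^{-1}\operatorname{tr}\Sigma^{-1}=o_p(1)$. By the theorem of Marchenko and Pastur (1967), for $x>0$ the quantity $n^{-1}\operatorname{tr}(xI+\mathbf W\mathbf W^T/K)^{-1}$ converges in probability to the positive solution $m$ of $1/m=x+1/(1+m/\gamma)$. The posterior precision therefore tends to $\lambda+1/v$, where $v=\sigma^2+\tau_1^2\gamma v/(\gamma v+\tau_1^2)$.

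Among intervals of length $2t$, the one centered at the posterior mean has the largest posterior probability. This bounds the prior average of $\Pr(\sqrt n|T_n-\beta|\le t)$, and hence its infimum up to $o(1)$. Letting $\lambda\downarrow0$ and $\tau_1\uparrow\tau$ completes the proof. ∎

## D. Proof for Theorem 4

The lower bound perturbs $P$ in the direction of the capped regression residual. That perturbation may invalidate every working model. We show that it is nearly indistinguishable from a mixture of perturbations, almost all of which invalidate at most $s$ models.

### D.1 Preliminaries

**Lemma 1.** *Under some law, let $z$ have mean zero and covariance $\Psi$, and satisfy (A.1). There are constants $c$ and $C$, depending only on $C_0$, such that every $\mu$ with $\|\mu\|\le c$ admits a function $f$ with*
$$
|f|\le1/2,\qquad Ef=0,\qquad E(fz)=\mu,\qquad\|f-\mu^T\Psi^{-1}z\|_2\le C\|\mu\|^2 .
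$$

*Proof.* The vector $\bar z=(1,z^T)^T$ satisfies (A.1) with a different constant. By (A.2), $\|\alpha^T\bar z\|_1\ge c\|\alpha\|$. For any vector $q$, the functional $\alpha^T\bar z\mapsto\alpha^Tq$ thus has norm at most $C\|q\|$ on a subspace of $L^1$. The Hahn–Banach theorem provides a function $e_q$ with $|e_q|\le C\|q\|$ and $E(e_q\bar z)=q$.

Let $\ell=\mu^T\Psi^{-1}z$ and $\ell'=\ell\,1\{|\ell|>1/4\}$. Then $\|\ell'\|_2\le4\|\ell\|_4^2\le C\|\mu\|^2$, so $q=E(\ell'\bar z)$ has norm at most $C\|\mu\|^2$. Take $f=\ell-\ell'+e_q$. ∎

We also need a stability property. By Condition 1 and the Cauchy–Schwarz inequality over blocks,
$$
\|\alpha^T\{z(\vartheta)-z(\vartheta^*)\}\|_4\le C\|\alpha\|\,\|\vartheta-\vartheta^*\|. \tag{D.1}
$$
Suppose that $\|\vartheta-\vartheta^*\|\le n^{-1/2}$ and $1/4\le dQ/dP\le4$. For large $n$, it follows that $z(\vartheta)-E_Qz(\vartheta)$ satisfies (A.1) under $Q$, with a uniform constant.

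### D.2 The lower bound

Fix $\varepsilon>0$. Write $a=\varepsilon/s$, $v_n=v_n(a)$ and $v=\lim v_n$. Condition 4 gives $v>0$. It suffices to prove $\omega\ge v$. Fix a small $y>0$ and set $x=y^3$. Constants may depend on $\varepsilon$ but not on $y$.

**Step 1: duality.** Let $b^\circ$ attain $v_n$. In this subsection, $r=\varphi_j-b^{\circ T}u$ and $d=E(ur)$. For $s\ge1$, optimality gives $(b-b^\circ)^Td\le0$ for every feasible $b$. Hence $b^{\circ T}d=a\sum_k\|d_k\|$. Also $E(\varphi_jr)=v_n+b^{\circ T}d$ is bounded. Together with Condition 4, these facts give
$$
E(\varphi_jr)\ge v_n,\qquad\|d\|\le C,\qquad|d|_1\le C\min(s,\sqrt K). \tag{D.2}
$$
For $s=0$ we have $d=0$, and (D.2) still holds. From now on, pad $d$ with a zero block for $k=0$.

**Step 2: a dense perturbation.** Define $\vartheta$ by
$$
\theta_k=\theta_k^*-xn^{-1/2}G_k^+E\{h_k(\theta_k^*)r\},\qquad k=0,\dots,K .
$$
Then $\|\vartheta-\vartheta^*\|\le Cx/\sqrt n\le n^{-1/2}$, and
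$$
\sqrt n(\beta_j-\beta_{0j})=xE(\varphi_jr)\ge xv_n. \tag{D.3}
$$
Taylor expansion in each block gives, in Euclidean norm,
$$
\mu:=xn^{-1/2}d-Ez(\vartheta)=xn^{-1/2}E\{z(\vartheta^*)r\}+O(1/n).
$$
Apply Lemma 1 to $z(\vartheta)-Ez(\vartheta)$ and $\mu$, obtaining $\bar f$. The law $d\bar Q=(1+\bar f)\,dP$ satisfies $E_{\bar Q}z(\vartheta)=xd/\sqrt n$.

Since $r$ is linear in $z(\vartheta^*)$, Lemma 1 and (D.1) give $\|\bar f-xr/\sqrt n\|_2=O(1/n)$. As $\|r\|_4\le C$, the variables $n\bar f^2$ are uniformly integrable. A second-order expansion of the logarithm then shows that $\sum_i\log\{1+\bar f(O_i)\}\to N(-x^2v/2,\,x^2v)$ under $P$. Consequently the total variation distance satisfies
$$
\mathrm{TV}(\bar Q^n,P^n)\to2\Phi(x\sqrt v/2)-1\le x\sqrt{v/(2\pi)}. \tag{D.4}
$$

**Step 3: sparse perturbations.** Let $\zeta_l$ be independent Bernoulli variables with means $q_l=y^2|d_l|$. Put
$$
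\delta_l=y\operatorname{sign}(d_l)\zeta_l,\qquad\tilde\delta=\delta-xd,\qquad J=\sum_l\zeta_l .
$$
Then $E\tilde\delta=0$, and $\|\tilde\delta\|^2\le J+1\le CK=o(n)$ for small $y$.

Apply Lemma 1 under $\bar Q$ to $z(\vartheta)-xd/\sqrt n$, whose covariance we denote by $\Psi$, with $\mu=\tilde\delta/\sqrt n$. This produces $f_\zeta$. The law $dQ_\zeta=(1+f_\zeta)\,d\bar Q$ satisfies
$$
E_{Q_\zeta}z(\vartheta)=\delta/\sqrt n
$$
exactly. Its density with respect to $P$ lies in $[1/4,9/4]$ and is within $C\sqrt{K/n}$ of one in $L^2(P)$. For large $n$, therefore, $Q_\zeta\in\mathcal Q_n(s)$ whenever $J\le s$, and all these laws have the same target $\beta$. For $s\ge1$, (D.2) gives
$$
\Pr(J>s)\le\frac{EJ(J-1)}{s(s+1)}\le\frac{(EJ)^2}{s^2}\le Cy^4. \tag{D.5}
$$
For $s=0$, we have $J=0$.

**Step 4: the mixture is close to the dense perturbation.** The function $f_\zeta$ is its linear part plus a remainder that is orthogonal to $z(\vartheta)$ under $\bar Q$. For an independent copy $\zeta'$, Lemma 1 thus gives
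$$
nE_{\bar Q}(f_\zeta f_{\zeta'})\le\tilde\delta^T\Psi^{-1}\tilde\delta'+C(J+1)(J'+1)/n .
$$
Let $\mathbb Q=E_\zeta Q_\zeta^n$. By the Jensen and Cauchy–Schwarz inequalities, the Kullback–Leibler divergence satisfies
$$
\begin{aligned}
\mathrm{KL}(\mathbb Q\,\|\,\bar Q^n)&\le E_\zeta\log E_{\zeta'}\{1+E_{\bar Q}(f_\zeta f_{\zeta'})\}^n\\
&\le\tfrac12E_\zeta\log E_{\zeta'}e^{2\tilde\delta^T\Psi^{-1}\tilde\delta'}
+\tfrac12E_\zeta\log E_{\zeta'}e^{2C(J+1)(J'+1)/n}.
\end{aligned}\tag{D.6}
$$

For large $n$, the number $t=2C(J+1)/n$ is at most one for every $\zeta$. Then $\log E_{\zeta'}e^{t(J'+1)}\le2t(1+EJ)$. By (D.2), the second term of (D.6) is at most $C(1+EJ)^2/n\le CK/n\to0$.

For the first term, write $2\tilde\delta^T\Psi^{-1}\tilde\delta'=(\zeta-q)^TA(\zeta'-q)$. Here $A$ is symmetric and $\|A\|\le Cy^2\le1$. For every real $t$,
$$
\log Ee^{t(\zeta_l-q_l)}\le q_l(e^t-1-t). \tag{D.7}
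$$
Put $t_l=\{A(\zeta-q)\}_l$, which has mean zero. Since $e^t-1-t\le t^2$ for $|t|\le1$, (D.7) gives $Ee^{t_l}\le e^{w_l}$, where $w_l=\sum_mq_mA_{lm}^2\le1$. Applying (D.7) again, this time to $\zeta'$, we find
$$
E_\zeta\log E_{\zeta'}e^{\sum_lt_l(\zeta_l'-q_l)}
\le\sum_lq_l(e^{w_l}-1)
\le2\sum_{l,m}q_lq_mA_{lm}^2
\le2\|A\|^2\|q\|^2\le Cy^8 .
$$
The third inequality uses $2q_lq_m\le q_l^2+q_m^2$ and $\sum_mA_{lm}^2\le\|A\|^2$. Pinsker's inequality now yields
$$
\mathrm{TV}(\mathbb Q,\bar Q^n)\le Cy^4+o(1). \tag{D.8}
$$

**Step 5: conclusion.** Let $\mathcal E=\{\sqrt n(T_n-\beta_{0j})\ge xv_n\}$. By $s$-robustness, (D.3) and (D.5), we have $\mathbb Q(\mathcal E)\ge1/2-Cy^4-o(1)$. Hence (D.4) and (D.8) give
$$
\liminf_nP^n(\mathcal E)\ge\tfrac12-x\sqrt{v/(2\pi)}-Cx^{4/3}.
$$
For small $x$ this rules out $\omega=0$. For $\omega>0$, the left side equals $1-\Phi(xv/\sqrt\omega)$. Comparing the first-order terms as $x\downarrow0$ gives $v/\sqrt\omega\le\sqrt v$, that is, $\omega\ge v$. Letting $\varepsilon\downarrow0$ proves part (i).

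### D.3 Attainment

We first verify that Conditions 1–3 hold uniformly over $Q\in\mathcal Q_n(s)$ for large $n$. Take $\mathcal V$ to be the set of indices with $E_Qh_k(\theta_k)=0$. Condition 1 follows from $dQ/dP\le4$.

For Condition 2, note that
$$
\|E\{h_k(\theta)-h_k(\theta_k)\}\|\ge c\|\theta-\theta_k\|\quad\text{for all }\theta\in\Theta_k .
$$
In a small fixed ball about $\theta_k^*$, this follows from the singular value bound on $G_k$ and the Lipschitz continuity of the mean Jacobian. Outside that ball, it follows from Condition 2 under $P$, the bound $\|\theta_k-\theta_k^*\|\le n^{-1/2}$, and the bounded diameter of $\Theta_k$. Replacing $P$ by $Q$ changes the left side by at most $\|dQ/dP-1\|_2\|H_k\|_2\|\theta-\theta_k\|=o(1)\|\theta-\theta_k\|$. This proves Condition 2 under $Q$, and also the uniqueness of $\beta(Q)$.

The stability property following (D.1) gives Condition 3 under $Q$. It also gives $\|\Omega\|\le C$ and $V_{jj}\ge c$ under $Q$.

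The stated tuning satisfies (5), because
$$
L/n\le(K/n)^{1/2},\qquad saM=\varepsilon_n^{1/2},\qquad L/(KM^2)\le\varepsilon_n^{1/2}.
$$
Theorem 3 therefore applies along every sequence in $\mathcal Q_n(s)$, so $\hat\beta_j$ is $s$-robust. For $s=0$, Theorem 1 gives the same conclusion.

It remains to compute the variance under $P$. Replacing each block $b_k$ by $\Pi_kb_k$ leaves $b^Tu$ unchanged and respects the cap. By Condition 4, a minimizer in (6) may thus be taken to have bounded norm. Since $L/K\to\infty$, the budget is eventually inactive, and $V_{jj}=v_n(\varepsilon_n/s)$. By monotonicity of $v_n$ and a diagonal argument, this converges to $v^{(s)}$ when $\varepsilon_n\downarrow0$ slowly enough. ∎
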